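\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\MI}{\operatorname{MI}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\head}[1]{\bigskip{\em #1}.---}
\newcommand{\stmt}[2]{\medskip\noindent{\bf #1.} {\em #2}\medskip}

\begin{document}

\title{Long-range frustration and infinitely many steps of
replica-symmetry-breaking\\ in the random maximal $2$-satisfiability
problem at $T=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Zhou, Ma and Zhou searched for long-range frustration in zero-temperature
first-step replica-symmetry-broken (1RSB) cavity solutions. They found none
for the maximal $2$-satisfiability problem, and suggested that one step might
suffice for such systems. We prove that no finite number of steps suffices at
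any clause density $\alpha>1$: each further step strictly raises the
M\'ezard--Parisi lower bound on the ground-state energy. We also prove that
spin-flip perturbations percolate among the unfrozen variables in every
nontrivial 1RSB solution of non-negative complexity. Both results rest on a
convexity property, obtained by cutting the neighborhood of a variable into
two statistically identical halves.
\end{abstract}

\maketitle

Finite-connectivity spin-glasses and random optimization problems are usually
studied with the cavity method \cite{MP01,MP03}. At $T=0$, its first-step
replica-symmetry-broken (1RSB) version groups the low-energy configurations
into macroscopic states, in each of which a variable is frozen or unfrozen.
An unfrozen variable is of type I if fixing its value forces an unbounded
number of other unfrozen variables. The presence of such variables is called
long-range frustration \cite{Zhou05a,Zhou05b}. Zhou, Ma and Zhou \cite{ZMZ}
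measured their fraction $R$ in 1RSB solutions by population dynamics. For the
minimal vertex-cover problem they found $R>0$. For the maximal
$2$-satisfiability problem (Max-2SAT) at clause densities $\alpha=10$ and
$20$ they found $R=0$, and suggested that further steps of
replica-symmetry-breaking (RSB) may be unnecessary in such cases.

The stability of 1RSB solutions can be tested numerically
\cite{MPR,MMZ,ZZZ}. The rigorous approach starts from the fact that every
RSB ansatz gives a lower bound on the energy \cite{FL,PT}. For Max-2SAT the
supremum of these bounds over all finite numbers of steps is now known to be
exact \cite{Pan26a,Pan26b}, but that theorem does not say how many steps are
needed. Strict improvements on 1RSB have been obtained for regular
not-all-equal satisfiability with long clauses \cite{BSZ} and for independent
sets in regular graphs of small degree \cite{Harangi}. In the
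Sherrington--Kirkpatrick model an extra step always improves the $T=0$ bound
\cite{ACZ}, and full RSB has been established \cite{Lopatto,Chen}. Fully
connected models describe Max-2SAT only as $\alpha\to\infty$ \cite{Pan18}.

The present work treats Max-2SAT in its whole unsatisfiable phase. Theorem~1
shows that for every $\alpha>1$ no finite number of steps is exact, even when
real-valued cavity fields are allowed. Theorem~2 shows that long-range
frustration is present in the 1RSB solution, contrary to the report of
Ref.~\cite{ZMZ}. We also identify a channel of propagation whose omission
probably explains that report. The proofs use no numerical input. The idea of
adding a step at the deepest level is taken from Refs.~\cite{ACZ,BSZ}, and
that of revealing a random fraction of the variables from the area theorems
of coding theory \cite{MMRU}.


\head{The model and the cavity bounds}A random formula has $N$ Boolean
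variables and a Poisson$(\alpha N)$ number of clauses, each made of two
independent uniform literals. Let $E_N$ be the least number of violated
clauses. The limit $e(\alpha)=\lim\E E_N/N$ exists \cite{BGT}. It is the same
for exactly $\lfloor\alpha N\rfloor$ clauses, and it vanishes for
$\alpha\le1$ \cite{CR}.

Consider independent random variables attached to levels $0,1,\dots,r$, and
re-weighting parameters $0=y_0\le y_1\le\dots\le y_r<\infty$. For a function
$W$ of these variables put
\begin{equation}\label{eq:rec}
 W_r=W,\qquad W_{j-1}=-\frac1{y_j}\log\E_j\,e^{-y_jW_j},\qquad
 \cE[W]=\E W_0 .
\end{equation}
Here $\E_j$ averages over level $j$, and $y_j=0$ means a plain average. Every
$W$ below is bounded in absolute value by a level-$0$ variable with finite
moments. The average $\cE$ is monotone and is additive over independent
summands. Downward induction in Eq.~(\ref{eq:rec}) gives
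\begin{equation}\label{eq:tilt}
 \cE[W+U]=\cE[W]+\cE^W[U],
\end{equation}
where $\cE^W$ is computed with the conditional law of each level $j\ge1$
re-weighted by $\exp[-y_j(W_j-W_{j-1})]$.

An {\em $r$-step trial} $\mu$ is a measurable function
$X(\omega_0,\dots,\omega_r)\in[0,1]$ of independent uniform variables, one on
each level. The warning $X$ represents the cost of making a literal true.
Only the iterated conditional law of $X$ matters, and this lies in the
compact space obtained from $[0,1]$ by passing $r+1$ times to probability
measures. Mixtures of trials are formed with a coin on level $0$.

Let $S_+$ and $S_-$ be independent sums of Poisson$(\alpha)$ independent
copies of $X$, with the two counts on level $0$. We call these copies the
inputs of sign $+$ and $-$, and $h=S_+-S_-$ the cavity field. The
M\'ezard--Parisi functional is
\begin{equation}\label{eq:Phi}
 \Phi(\mu)=\cE[\min(S_+,S_-)]-\alpha B(\mu,\mu),\qquad
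 B(\mu,\nu)=\cE[\min(X,X')],
\end{equation}
where $X$ and $X'$ are independent, with laws $\mu$ and $\nu$. Let
$e_r(\alpha)$ be the supremum of $\Phi$ over all $r$-step trials and
parameters. The replica-symmetric case is $r=0$. The usual 1RSB theory is the
case $r=1$, $X\in\{0,1\}$, in which $\Phi$ is the grand free-energy density
of Ref.~\cite{ZMZ}.

\stmt{Theorem 1}{For every $\alpha>1$,
$$ e_0(\alpha)<e_1(\alpha)<e_2(\alpha)<\dots<e(\alpha). $$}

Our trials include those of Theorem~2.2 of Ref.~\cite{Pan26b}, so that
theorem gives $e_r(\alpha)\to e(\alpha)$. We do not use this fact.


\head{Positivity and stationarity}We start from the positivity that underlies
the interpolation bounds.

\stmt{Lemma 1}{For any functions $W,A_1,\dots,A_m$ and any reals $c_k$ with
$\sum_kc_k=0$, one has $\sum_{k,l}c_kc_l\,\cE[W+\min(A_k,A_l)]\ge0$.}

{\em Proof.} Call a symmetric matrix $M$ negative if
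$\sum c_kc_lM_{kl}\le0$ whenever $\sum c_k=0$. Positive multiples and
averages of negative matrices are negative. By Schoenberg's theorem
\cite{BCR}, the entrywise exponential $e^{-sM}$ of a negative matrix is
positive semidefinite for $s>0$. For $t>0$ and $0<p<1$,
$$ t^p=C_p\int_0^\infty(1-e^{-st})s^{-1-p}\,ds,\qquad
 \log t=\int_0^\infty(e^{-s}-e^{-st})\frac{ds}{s},\qquad C_p>0 . $$
So entrywise powers $0<p\le1$ and logarithms preserve negativity when the
entries are positive. With $u_k=e^{-y_rA_k}$, the matrix
$$ e^{-y_r[W+\min(A_k,A_l)]}=\tfrac12e^{-y_rW}\,(u_k+u_l+|u_k-u_l|) $$
is negative. The recursion (\ref{eq:rec}) averages it, raises it to the power
$y_{r-1}/y_r\le1$, averages again, and so on. It ends with minus a positive
multiple of a logarithm. This proves the claim for $y_1>0$. The remaining
cases, including $r=0$, follow by continuity in the parameters. $\square$

\medskip
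Lemma~1 gives $e_r\le e$ by the interpolation of Refs.~\cite{FL,PT}, which we
recall since our class of trials is slightly larger. For $0\le t\le1$ take an
energy function made of Poisson$(\alpha Nt)$ clauses, Poisson$(2\alpha
N(1-t))$ terms $X\mathbf 1\{\ell\text{ false}\}$ on uniform literals $\ell$,
and Poisson$(\alpha Nt)$ terms $\min(X,X')$, all with fresh warnings. Let $W$
be its minimum over assignments and $\varphi(t)=\cE[W]$. Let $A_\ell$ be the
smaller of $1$ and the extra cost of forcing $\ell$ to be true. Then, with
independent uniform literals $\ell,\ell'$,
$$ \frac{\varphi'(t)}{\alpha N}=\cE[W+\min(A_\ell,A_{\ell'})]
 -2\cE[W+\min(A_\ell,X)]+\cE[W+\min(X,X')] . $$
This is non-negative: apply Lemma~1 to $m$ independent literals with
coefficient $1$ and $m$ fresh warnings with coefficient $-1$, divide by
$m^2$, and let $m\to\infty$. Since $\varphi(0)=N\cE[\min(S_+,S_-)]$ and
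$\varphi(1)=\E E_N+\alpha NB(\mu,\mu)$, we obtain $\Phi(\mu)\le e(\alpha)$.

A {\em block} is a pair $H=(a,b)$ of functions of variables on the levels
$0,\dots,r$. For independent blocks put
\begin{equation}\label{eq:pair}
 \langle H,H'\rangle=\cE[\min(a+b',\,b+a')],
\end{equation}
and extend this bilinearly to formal linear combinations. On blocks $(X,0)$
the pairing is $B$.

\stmt{Lemma 2}{If $\Delta=\sum_pc_pH_p$ and $\sum_pc_p=0$, then
$\langle\Delta,\Delta\rangle\ge0$.}

{\em Proof.} Take $m$ independent copies $H_k=(a_k,b_k)$ of each $H_p$, each
with coefficient $c_p$. Apply Lemma~1 with $W=\sum_kb_k$ and $A_k=a_k-b_k$.
For $k\ne l$, additivity gives
$$ \cE[W+\min(A_k,A_l)]=\langle H_k,H_l\rangle+\cE[W]-\cE[b_k]-\cE[b_l]. $$
The diagonal entries differ from this expression by $O(1)$, and the last
three terms cancel from the quadratic form. Hence
$m^2\langle\Delta,\Delta\rangle+O(m)\ge0$. $\square$

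\medskip
Write $\clip(h)=\min(1,\max(h,0))$. Let $T\mu$ be the iterated law of
$\clip(h)$ after the re-weighting (\ref{eq:tilt}) with $W=\min(S_+,S_-)$.
The cavity equation is $T\mu=\mu$. An extra input $X$ of sign $-$ raises $W$
by $\min(\clip(h),X)$. By Eq.~(\ref{eq:tilt}), an extra input with law $\nu$
therefore raises $\cE[W]$ by $B(T\mu,\nu)$, and by symmetry this holds for
either sign. Differentiating the Poisson intensities gives
\begin{equation}\label{eq:first}
 \frac{d}{d\tau}\Phi\bigl((1-\tau)\mu+\tau\nu\bigr)\Big|_{\tau=0}
 =2\alpha B(T\mu-\mu,\,\nu-\mu).
\end{equation}
Call $\mu$ {\em stationary} if $B(T\mu-\mu,T\mu-\mu)=0$. Solutions of the
cavity equation are stationary. So are maximizers of $\Phi$ at fixed
parameters, as one sees by taking $\nu=T\mu$ and using Lemma~2. For a
stationary $\mu$, the derivative (\ref{eq:first}) vanishes for every $\nu$ by
the Cauchy--Schwarz inequality. Inserting a level on which $X$ does not
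depend changes neither $\Phi(\mu)$ nor $T\mu$, so it preserves stationarity.


\head{Splitting analysis}Let $r\ge1$ and $y=y_r>y_{r-1}$. We say that the
last level is {\em nontrivial} if, with positive probability, $X$ is not
almost surely constant as a function of $\omega_r$. The complexity is
$\Sigma=y^2\partial\Phi/\partial y$, taken at fixed $\mu$.

Replace the last level by two, an early level with parameter $z$ and a late
level with parameter $z'$, where $y_{r-1}\le z\le z'$. In the trial
$\mu_\tau$, each warning places its variable $\omega_r$ on the early level
with probability $\tau$ and on the late level otherwise. Put
$G(\tau;z,z')=\Phi(\mu_\tau)$. Then $G(\tau;y,y)=\Phi(\mu)$ for all $\tau$.

For a function $W$ and $z=z'=y$, let $\pi$ be the law of the early and late
variables, given the lower levels, re-weighted by $e^{-yW}$. Let $K$ be the
relative entropy of the early marginal of $\pi$ with respect to the
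unweighted law. Define
$$ \cD[W]=\E[\rho K],\qquad
 \rho=\prod_{j=1}^{r-1}e^{-y_j(W_j-W_{j-1})} . $$
The factor $\rho$ is positive and has mean $1$ given level $0$. The
$z$-derivative of $-z^{-1}\log\E e^{-zU}$ is $-z^{-2}$ times the relative
entropy of the law re-weighted by $e^{-zU}$. Hence
$\partial_z\cE[W]=-\cD[W]/y^2$ at $z=z'=y$. With warnings drawn from
$\mu_\tau$, set
$$ F(\tau)=\cD[\min(S_+,S_-)],\qquad
 f(\tau)=F(\tau)-\alpha\,\cD[\min(X,X')] . $$
The subtracted term is a quadratic polynomial in $\tau$. Since
$\partial_z+\partial_{z'}=\partial_y$ at $z=z'=y$, we have at that point
\begin{equation}\label{eq:dG}
 y^2\partial_zG=-f(\tau),\qquad y^2\partial_{z'}G=f(\tau)-f(1),\qquad
 f(0)=0,\quad f(1)=-\Sigma .
\end{equation}
For $n$ inputs, each of these quantities is a binomial average over the set
of early inputs, of terms bounded by a polynomial in $n$. The Poisson series
can therefore be differentiated term by term, and $f$ is smooth.

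Suppose that $\mu$ is stationary. For $z\le z'=y$, the trial $\mu_0$ is $\mu$
with an unused level, so $\partial_\tau G(0;z,y)=0$. In the same way
$\partial_\tau G(1;y,z')=0$ for $z'\ge y$. Differentiating in $z$ and in $z'$
gives
\begin{equation}\label{eq:ends}
 f'(0)=f'(1)=0 .
\end{equation}
The next lemma is the central step.

\stmt{Lemma 3}{$F''''\ge0$ on $[0,1]$. If the last level is nontrivial,
$F''''$ is not identically zero.}

{\em Proof.} For blocks that may depend on early and late variables, put
$$ J(H,H')=\cD[\min(a+b',\,b+a')] . $$
Call $\Delta$ {\em null} if it is a linear combination of differences
$H-\tilde H$ of blocks that coincide once the early and late levels are
merged. For a null $\Delta$, the number $\langle\Delta,\Delta\rangle$
vanishes at $z=z'=y$. By Lemma~2 it is non-negative for $z<z'=y$.
Differentiating in $z$ gives
\begin{equation}\label{eq:J}
 J(\Delta,\Delta)\ge0\quad\text{for every null }\Delta .
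\end{equation}

Let $H(\tau)=(a,b)$, where $a$ and $b$ are independent sums of
Poisson$(\alpha/2)$ warnings drawn from $\mu_\tau$. This block is half of a
neighborhood. For two halves $H(\tau_1)$ and $H(\tau_2)$, the sums $a+b'$ and
$b+a'$ are independent, and each consists of Poisson$(\alpha)$ warnings drawn
from $\mu_{(\tau_1+\tau_2)/2}$. Thus
\begin{equation}\label{eq:half}
 J\bigl(H(\tau_1),H(\tau_2)\bigr)=F\Bigl(\frac{\tau_1+\tau_2}{2}\Bigr).
\end{equation}
The combination $\Delta=H(\tau-2\epsilon)-2H(\tau)+H(\tau+2\epsilon)$ is
null, and Eqs.~(\ref{eq:J}) and (\ref{eq:half}) give
$$ F(\tau-2\epsilon)-4F(\tau-\epsilon)+6F(\tau)-4F(\tau+\epsilon)
 +F(\tau+2\epsilon)\ge0 . $$
Hence $F''''\ge0$.

Suppose now that $F''''\equiv0$. Then $\Delta=H(0)-2H(1/2)+H(1)$ has
$J(\Delta,\Delta)=0$, so $J(\Delta,\Xi)=0$ for every null $\Xi$ by
Cauchy--Schwarz. Let $s=\pm$ be a fair sign, and take the block equal to
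$(L,0)$ for $s=+$ and to $(0,L)$ for $s=-$. Let $\Xi$ be this block with $s$
early, minus this block with $s$ late. Write $A$ for the set of early inputs
of $H(\tau)$, $\omega_A$ for their last-level variables, and $\MI$ for mutual
information under $\pi$. Neither $\pi$ nor $\rho$ depends on $A$. By the
chain rule for relative entropy, $J(H(\tau),\Xi)$ equals
$$ m_L(\tau)=\E[\rho\,\MI(s;\omega_A)] $$
plus a term independent of $\tau$. So $m_L(0)-2m_L(1/2)+m_L(1)=0$ for every
$L$.

If the half has $n\le L$ inputs, the energy in Eq.~(\ref{eq:pair}) is $a$ for
$s=+$ and $b$ for $s=-$. Define $m_\infty$ by using this energy for all $n$.
Then $|m_L-m_\infty|\le\Pp(n>L)\log2$, so
$m_\infty(0)-2m_\infty(1/2)+m_\infty(1)=0$. For this energy the inputs are
independent under $\pi$ given $s$. With $C=A\setminus\{k,l\}$, the chain rule
therefore yields
\begin{align*}
 m_\infty''(\tau)
 &=\E\,\rho\sum_{k\ne l}\bigl[\MI(s;\omega_k|\omega_l,\omega_C)
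   -\MI(s;\omega_k|\omega_C)\bigr]\\
 &=-\E\,\rho\sum_{k\ne l}\MI(\omega_k;\omega_l|\omega_C).
\end{align*}
With positive probability the half has exactly two inputs $X_1,X_2$, both in
$a$ and both non-constant on the last level. Their joint density under $\pi$
is then proportional to $1+e^{-yX_1}e^{-yX_2}$, which is not a product. Thus
$m_\infty''<0$, a contradiction. $\square$

\stmt{Lemma 4}{Let $\mu$ be stationary, with a nontrivial last level and
$\Sigma\ge0$. Then $f''(1)>0$, and some $(r+1)$-step trial has a strictly
larger value of $\Phi$.}

{\em Proof.} By Lemma~3, $f''$ is convex and not identically zero. By
Eqs.~(\ref{eq:dG}) and (\ref{eq:ends}),
$$ \int_0^1f''\,d\tau=0,\qquad \int_0^1\tau f''\,d\tau=\Sigma\ge0 . $$
If $f''(1)\le0$, convexity makes the set $\{f''\le0\}$ an interval
$[\tau_0,1]$. Then $\Sigma=\int_0^1(\tau-\tau_0)f''\,d\tau<0$, which is
false. So $f''(1)>0$. Since $f'(1)=0$, we have $f(\tau)>f(1)$ for $\tau$
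slightly below $1$. By Eq.~(\ref{eq:dG}), a small increase of $z'$ then
increases $\Phi$. $\square$


\head{The ground-state energy}We now prove Theorem~1. Since $e_r\le e$ for
all $r$, it is enough to show $e_r<e_{r+1}$, which we do by induction.

{\em The inductive step.} Assume $e_{r-1}<e_r$, and take a maximizing
sequence for $e_r$. For $U,U'$ independent on the last level, put
$\tilde U=-y_r^{-1}\log\E_re^{-y_rU}$ and likewise $\tilde U'$. A maximum of
two positive numbers is at most their sum, so
$$ 0\le\min(\tilde U,\tilde U')+y_r^{-1}\log\E_re^{-y_r\min(U,U')}
 \le y_r^{-1}\log2 . $$
The map $U\mapsto\tilde U$ is additive over independent inputs. Replacing $X$
by $\tilde X$ thus gives an $(r-1)$-step trial and changes $\Phi$ by at most
$(1+\alpha)y_r^{-1}\log2$. Hence $y_r$ stays bounded along the sequence.

For a fixed number of inputs, each step of Eq.~(\ref{eq:rec}) is continuous
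in its parameter and in the input laws. The Poisson tails are uniformly
small. So $\Phi$ is continuous, and by compactness a maximizer exists. It
satisfies $0<y_1<\dots<y_r$ and its last level is nontrivial, because
otherwise it would reduce to an $(r-1)$-step trial. It is stationary, and
$\Sigma=0$ because $y_r$ can be varied in both directions. Lemma~4 gives
$e_r<e_{r+1}$.

{\em The first step.} Suppose that $e_0=e_1$, and let $\mu$ maximize $\Phi$
for $r=0$. A warning equal to $1$ with probability $\eta$, and to $0$
otherwise, gives $\Phi\ge(1-e^{-\alpha\eta})^2-\alpha\eta^2$. This is
positive for small $\eta$ because $\alpha>1$. So $\mu\ne\delta_0$. For $r=0$
we have $B(\mu,\nu)=\int_0^1\Pp(X>t)\Pp(X'>t)\,dt$, so stationarity means
that $X$ has the law of $\clip(h)$.

The support of $h$ is the closed additive group generated by the support of
$\mu$. In particular $h$ is unbounded, and $\mu$ has an atom at $1$. The
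group is therefore $\mathbb R$ or $\mathbb Z/p$ for an integer $p\ge1$, and
the support of $\mu$ is its intersection with $[0,1]$.

For an interval $I=[u,v]$, consider the warning equal to $u$ or $v$ according
to a fair coin. Let $\Delta_I$ be this trial with the coin on level $1$,
minus this trial with the coin on level $0$. Let $\kappa$ be a finite measure
on intervals whose two endpoint marginals are bounded by a multiple of $\mu$.
Then $\mu+\tau\int\Delta_I\,d\kappa$ is a $1$-step trial for small $\tau>0$.
The first $\tau$-derivative of $\Phi$ vanishes by stationarity. Since
$e_0=e_1$, the second derivative is at most zero, for every $y=y_1$.

We expand this derivative in $y$. A function of two fair signs has the form
$w=w_0+w_1\xi+w_2\xi'+w_{12}\xi\xi'$, and
$\cE[w]=\E w-\frac y2\E\operatorname{Var}_1w+O(y^2)$. Integrated against
$\Delta_I\otimes\Delta_{I'}$, this leaves $\frac y2w_{12}^2+O(y^2)$, where
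$4w_{12}$ is the mixed difference of $w$. The absolute value of the mixed
difference is the length
\begin{itemize}
\item $|I\cap I'|$ for the clause term $\min(X,X')$;
\item $|(I+h)\cap I'|$ for two extra inputs of opposite signs;
\item $|(I+h)\cap(-I')|$ for two extra inputs of equal signs.
\end{itemize}
Here we used that $h$ and $-h$ have the same law. Letting $y\to0$ gives
\begin{equation}\label{eq:RS1}
 \alpha\,\E\iint\bigl[\,|(I+h)\cap I'|^2+|(I+h)\cap(-I')|^2\bigr]
 d\kappa\,d\kappa\le\iint|I\cap I'|^2\,d\kappa\,d\kappa .
\end{equation}
The integrands are bounded and continuous in the endpoints. By weak
approximation, Eq.~(\ref{eq:RS1}) holds for every finite measure $\kappa$ on
intervals with endpoints in the support of $\mu$.

Let $g(t)=\Pp(X>t)$ for $t\ge0$, and $g(t)=0$ for $t<0$. In the lattice case,
give mass $g(j/p)$ to the interval $[j/p,(j+1)/p]$ for $0\le j<p$, and
multiply Eq.~(\ref{eq:RS1}) by $p$. In the continuous case, give mass
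$g(u)\,du$ to $[u,u+\epsilon]$ for $0\le u\le1-\epsilon$, divide by
$2\epsilon^3/3$, and let $\epsilon\to0$, using the continuity of translations
in $L^2$. In both cases we obtain
\begin{equation}\label{eq:RS2}
 \alpha\int_0^1g(t)\,\E[g(t+h)+g(-t-h)]\,dt\le\int_0^1g(t)^2\,dt .
\end{equation}
For almost every $t$, the expectation equals $\Pp(|h-t|<X)$ with $X$
independent of $h$.

Fix such a $t\in(0,1)$, not an atom of $h$. Condition on the number of inputs
and on their values $X_k$, so that only their fair signs remain random. The
conditional probability $q$ of $h>t$ is at most $1/2$. Let $h_k$ be the field
without input $k$. Reversing the sign of that input changes
$\mathbf1\{h>t\}$ exactly when $|h_k-t|<X_k$. The Efron--Stein inequality for
the signs, followed by the average over the Poisson$(2\alpha)$ inputs, gives
$$ 2\alpha\,\Pp(|h-t|<X)=\E\sum_k\mathbf1\{|h_k-t|<X_k\}
 \ge4\,\E[q(1-q)]>2\,\E q=2g(t). $$
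The last inequality is strict because $q=1/4$ when there are exactly two
inputs, both equal to $1$. Since $g>0$ on $(0,1)$, this contradicts
Eq.~(\ref{eq:RS2}). Hence $e_0<e_1$, and Theorem~1 is proved. $\square$


\head{Percolation analysis}We turn to the usual 1RSB theory, with $r=1$,
$0<y<\infty$ and warnings $x\in\{0,1\}$. The survey $\eta$ is the fraction of
macroscopic states in which $x=1$. The cavity equation says that the law of
$\eta$ is invariant under
\begin{equation}\label{eq:SP}
 \hat\eta=\frac1{\hat Z}\sum_{\{x_k\}}\mathbf1\{h\ge1\}\,
 e^{-y\min(S_+,S_-)}\prod_k\eta_k^{x_k}(1-\eta_k)^{1-x_k},
\end{equation}
where $\hat Z$ is the same sum without the indicator. A solution defines a
Poisson tree with a survey on every edge, such that Eq.~(\ref{eq:SP}) holds
at each variable. It also defines a random macroscopic state on this tree:
the states of the input subtrees are drawn independently and re-weighted by
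$e^{-y\min(S_+,S_-)}/\hat Z$, and the outgoing warning is
$x=\mathbf1\{h\ge1\}$. These prescriptions are consistent from one depth to
the next, so they extend to the infinite tree.

Call an input {\em pivotal} if changing its warning alone would change the
outgoing warning. For $h=0$ the pivotal inputs are those of sign $+$ with
$x_k=0$ and those of sign $-$ with $x_k=1$. For $h=1$ they are those of sign
$+$ with $x_k=1$ and those of sign $-$ with $x_k=0$. For other $h$ there are
none. A {\em chain} is a path leading away from the root in which every input
is pivotal.

Chains are the routes along which a spin-flip propagates. Let the root be
unfrozen ($h=0$), and fix it so as to satisfy its outgoing clause. A pivotal
input with $x_k=0$ comes from a clause that the root no longer satisfies, so
the variable behind it must satisfy that clause. A pivotal input with $x_k=1$
comes from a clause that the root now satisfies, so the variable behind it
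must return to its preferred value. If the chain continues, the field of that
variable is $0$ in the first case and $1$ in the second. In both cases the
variable was unfrozen before the root was fixed, and the same reasoning
applies to its own inputs. The root is thus type-I unfrozen when an infinite
chain starts from it, and we put
$$ R=\Pp(\text{an infinite chain starts from the root}\mid h=0). $$
For vertex-cover, where $x=1$ exactly when all inputs vanish, this definition
gives the recursion (4) of Ref.~\cite{ZMZ}.

\stmt{Theorem 2}{Let $\alpha>0$ and $0<y<\infty$. Every solution of
Eq.~(\ref{eq:SP}) with $\Pp(0<\eta<1)>0$ and $\Sigma\ge0$ has $R>0$.}

{\em Proof.} Suppose that $R=0$. An infinite chain from a root with $x=0$
requires $h=0$, so it has probability zero. An infinite chain from a root
with $x=1$ also has probability zero. Otherwise we could use it as an input
of sign $-$, together with one input of sign $+$ and warning $1$, and obtain
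$R>0$. Since degrees are finite, the set of edges reached by chains is almost
surely finite.

We use the ghost-field device of percolation theory \cite{AB}. Declare each
edge a seed independently with probability $\epsilon$. Call an edge {\em
marked} if a chain of length $\ge0$ leads from it to a seed. The probability
of being marked tends to zero with $\epsilon$.

A {\em tagged survey} is a pair $(\eta,\beta)$ with $0\le\beta_0\le1-\eta$
and $0\le\beta_1\le\eta$. The number $\beta_i$ is the probability that $x=i$
and that a given event, the tag, occurs. For a non-negative $2\times2$ table,
let $\psi$ be its total mass times the mutual information of the normalized
table. Define
\begin{equation}\label{eq:Q}
 Q\bigl((\eta,\beta),(\eta',\beta')\bigr)
 =\frac{\psi\bigl([\beta_i\beta'_je^{-yij}]_{i,j=0,1}\bigr)}
 {1-(1-e^{-y})\eta\eta'},
\end{equation}
and extend $Q$ bilinearly to finite measures $\gamma$ on tagged surveys. With
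$|\gamma|=\int(\beta_0+\beta_1)\,d\gamma$, we have
\begin{equation}\label{eq:Qbound}
 0\le Q(\gamma,\gamma')\le e^y\log2\;|\gamma|\,|\gamma'| .
\end{equation}

The form $Q$ is positive semidefinite. To see this, let $o$ show the warning
$x$ when the tag does not occur, and a blank when it does. Take the warning
that is entirely early, minus the warning for which $o$ is early and the rest
is late. This difference is null. By the chain rule, $J$ evaluated on two
such differences is $\MI(x;x'|o,o')$. Only the case of two blanks
contributes, and it gives Eq.~(\ref{eq:Q}). The claim follows from
Eq.~(\ref{eq:J}), applied to mixtures of these differences.

Next define an operator $\cL_\epsilon$ on finite measures. Attach the tagged
survey to a new variable, with sign $+$ or $-$, each choice having weight
$\alpha$. Add Poisson$(\alpha)$ side inputs of each sign, with their
subtrees. Let $q_m$ be the average of $e^{-y\min(S_+,S_-)}$ over the
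independent states of the side inputs alone, restricted to the event that
their field is $m$ and none of them is marked. The output is
$(\hat\eta,\hat\beta)$, with $\hat\eta$ and $\hat Z$ as in Eq.~(\ref{eq:SP})
and
\begin{equation}\label{eq:beta}
 \hat\beta=\frac{q_0}{\hat Z}\,(\beta_0,\beta_1)\quad\text{for sign }+,
 \qquad
 \hat\beta=\frac{q_1}{\hat Z}\,(e^{-y}\beta_1,\beta_0)\quad
 \text{for sign }- .
\end{equation}
The new tag is the event that the old tag occurs, that this input is pivotal,
and that no side input is marked.

Let $Z_{+-}$ and $Z_{--}$ be the normalizations of Eq.~(\ref{eq:SP}) when
both $\eta$ and $\eta'$ are added to the side inputs, with the indicated
signs. Each equals the corresponding $\hat Z$ times
$1-(1-e^{-y})\hat\eta\eta'$. Inserting Eq.~(\ref{eq:beta}) in
Eq.~(\ref{eq:Q}) gives
\begin{equation}\label{eq:sym}
 Q(\cL_\epsilon\gamma,\gamma')=\alpha\iint\E\Bigl[
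 \frac{q_0\,\psi([\beta_i\beta'_je^{-yij}])}{Z_{+-}}
 +\frac{q_1\,\psi([\beta_i\beta'_je^{-y\max(i,j)}])}{Z_{--}}
 \Bigr]d\gamma\,d\gamma' .
\end{equation}
This is symmetric in $\gamma$ and $\gamma'$. For the first term one reverses
all signs, which preserves $q_0$ and the law of the side inputs.

Let $\gamma_*$ be the law of $(\eta,(1-\eta,\eta))$, and put
$a_n=Q(\cL_\epsilon^n\gamma_*,\gamma_*)$. Then $a_0=\E\MI(x;x')$ is positive
because $\Pp(0<\eta<1)>0$. The second difference of the relative entropy $K$
with respect to two inputs is their conditional mutual information, so
$$ f''(1)=\E\sum_{k\ne l}\MI(x_k;x_l\,|\,\text{all other inputs})
 -2\alpha a_0 . $$
Given the other inputs, two inputs of opposite signs interact only when the
side field is $0$. Two inputs of sign $-$ interact only when it is $1$, and
two of sign $+$ are equivalent to these by symmetry. Comparison with
Eq.~(\ref{eq:sym}) gives
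$$ f''(1)=2\alpha\bigl[Q(\cL_0\gamma_*,\gamma_*)-a_0\bigr], $$
which is positive by Lemma~4. As $\epsilon\to0$ the marks disappear, and
$q_0,q_1$ increase to their values at $\epsilon=0$. We can therefore fix
$\epsilon>0$ with $a_1>a_0$. Symmetry and Cauchy--Schwarz give
$a_n^2\le a_0a_{2n}$. Hence $a_n\ge a_0(a_1/a_0)^n$ when $n$ is a power of
$2$, and $a_n$ is unbounded.

On the other hand, induction on $n$ shows that $|\cL_\epsilon^n\gamma_*|$ is
the expected number of chains of length $n$ none of whose side inputs is
marked. The last edge of such a chain is a seed with probability $\epsilon$,
independently of this event. At most one such chain can end at a seed,
because a second one would pass through a side input of the first and mark
it. So $|\cL_\epsilon^n\gamma_*|\le1/\epsilon$, and $a_n$ is bounded by
Eq.~(\ref{eq:Qbound}). This contradiction proves the theorem. $\square$

\medskip
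Along a smooth branch of solutions, $\Sigma\ge0$ means that the grand free
energy is non-decreasing in $y$. At $\alpha=10$, Ref.~\cite{ZMZ} locates its
maximum at $y=1.932$ and reports $R=0$ for $y\gtrsim0.75$. Theorem~2 gives
$R>0$ up to and including the maximum.

The Max-2SAT recursion used in Ref.~\cite{ZMZ} is not printed there, so we
cannot trace the difference with certainty. The following comparison suggests
its origin. At $y=0$ put $p_m=\Pp(h=m)$. By Eq.~(\ref{eq:beta}), the mean
number of chains grows by the factor $\alpha(p_0+p_1)$ per step. For a
solution with $\Pp(h\ge1)>0$, the Poisson identity
$\E\max(h,0)=\alpha\,\Pp(h\ge1)(p_0+p_1)$ shows that
$$ \alpha(p_0+p_1)=\E[h\mid h\ge1]>1 . $$
The criterion of Ref.~\cite{Zhou05b}, which gives the threshold
$\alpha=4.4588$ quoted in Ref.~\cite{ZMZ}, is instead $\alpha p_0>1$. It
omits propagation through variables that are frozen in the cavity graph but
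unfrozen once the clause is restored. The vertex-cover recursion of
Ref.~\cite{ZMZ} does include propagation of this kind.


\head{Conclusion and discussion}Random Max-2SAT is described at $T=0$ by a
finite number of RSB steps if and only if $\alpha\le1$. Above this density
every additional step strictly improves the energy bound. In particular, the
1RSB energy computed in Ref.~\cite{ZMZ} lies strictly below the true one.
Every nontrivial 1RSB solution of non-negative complexity is both long-range
frustrated and improved by a second step.

Reference~\cite{ZMZ} asked whether long-range frustration is necessary for
the instability of a 1RSB solution. The proof of Theorem~2 answers this
affirmatively for the splitting instability $f''(1)>0$ of Max-2SAT. It does
not address other kinds of instability. Theorem~2 concerns the cavity
solution on the tree, whereas Theorem~1 concerns the energy of the random
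formula itself. We have not estimated the size of $R$ or of the gaps $e-e_r$.

The argument relies on the random signs of the literals, which allow the two
halves of a neighborhood to be coupled in the same way as the two ends of a
clause. Vertex-cover has no such symmetry, and its 1RSB prediction is in fact
exact on random regular graphs of large degree \cite{DSS}. The vertex-cover
findings of Ref.~\cite{ZMZ} are therefore not affected by the present work.


\end{document}
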